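\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[$\alpha$-modulation and curvelet scales]{The $\alpha$-Modulation and Curvelet Scales Are Not Coorbit Scales of Any Group Containing the Translations}
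\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study decomposition spaces whose frequency cells become wide in all directions, and ask whether they arise as coorbit spaces of a group representation. The group may be any locally compact group; we only require that the translations occur among the representing operators. We show that this is impossible in every dimension $d\ge2$, and that on the line it forces the existence of arbitrarily remote cells of dyadic size.

Hence the scale of $\alpha$-modulation spaces on $\R^d$ is a coorbit scale exactly if $\alpha=0$ or $\alpha=d=1$. The curvelet and cone-adapted shearlet smoothness spaces never form such a scale.
\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways of building smoothness spaces adapted to a tiling of phase space. Decomposition spaces \cite{FeGr} start from a covering of the frequency domain. Coorbit spaces \cite{FG88,FG89} start from an integrable group representation, and the group then supplies a continuous transform, a reproducing formula and atomic decompositions. Modulation spaces and homogeneous Besov spaces have both descriptions. So do the coorbit spaces of all irreducibly admissible dilation groups \cite{FuVo}, and those of certain nilpotent groups \cite{FRR}.

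For several widely used decomposition spaces, no group has been found. The best known are Gr\"obner's $\alpha$-modulation spaces \cite{Gro}, which connect modulation spaces ($\alpha=0$) to inhomogeneous Besov spaces ($\alpha=1$). The obvious candidate is the affine Weyl--Heisenberg group, but its natural representation is not square-integrable \cite{To}. These spaces have therefore been treated by extensions of coorbit theory to homogeneous spaces and continuous frames \cite{DFRST,FoRa}. The situation is similar for curvelet spaces \cite{BN07}, cone-adapted shearlet spaces \cite{LMN} and wave packet spaces \cite{ByVo}. The failure of one candidate leaves open whether some other group would do. To our knowledge, this question has not been decided for any of these families.

In this paper we decide it, for all locally compact groups and all integrable representations whose image contains the translations up to scalars. Some condition of this kind is needed to make the question meaningful, see Remark \ref{rem:scope}. We do not assume that the group is a Lie group, that it acts by changes of variables, or that the translations form a normal subgroup. The last point matters: the inhomogeneous Besov spaces on the line are coorbit spaces of a group in which the translations are not normal. Among the $\alpha$-modulation scales with $\alpha>0$, this turns out to be the only positive case.

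Our approach is to regard the unknown group as a group of symmetries of the decomposition space. This restricts the frequency distribution of its coherent states, and the restrictions are strong enough to determine how the translations can act on the Lie algebra.

\subsection{Overview of the paper}

Section 2 fixes the two classes of spaces and introduces \emph{coverings of coorbit type} in Definition \ref{def:type}. Section 3 contains the analytic input, namely that coherent states far from the translation subgroup cannot keep their energy in a slab of bounded width (Lemma \ref{lem:escape}). In Section 4 we deduce that the group is a Lie group, and we describe the normalizer and the centralizer of the translations. Section 5 analyzes the roots of the translation subgroup and proves the main result, Theorem \ref{thm:main}. The last section applies the theorem to the classical coverings and works out the exceptional example; the outcome is summarized in Corollary \ref{cor:alpha}.

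\section{Coverings, representations and their function spaces}

We use $\F f(\xi)=\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$ and $T_xf=f(\cdot-x)$. The open unit ball of $\R^d$ is denoted by $B$, and $p'$ is the exponent conjugate to $p$. All function space norms are regarded as $[0,\infty]$-valued functions on $L^2=L^2(\R^d)$. Two spaces are said to \emph{coincide} if their norms are equivalent in this sense.

\subsection{Decomposition spaces}

\begin{definition}
By a \emph{covering} we mean a family $\Q=(Q_i)_{i\in I}$ of open sets with union $\R^d$ and the following properties.
\begin{enumerate}[(i)]
\item The number of $j$ with $Q_i\cap Q_j\ne\emptyset$ is bounded independently of $i$.
\item There are $\varepsilon_0>0$, $A_i\in{\rm GL}(d,\R)$ and $b_i\in\R^d$ with $b_i+\varepsilon_0A_iB\subset Q_i\subset b_i+A_iB$.
\item There are $\varphi_i\in C_c^\infty(Q_i)$ with $\sum_i\varphi_i=1$ and $\sup_i\|\F^{-1}\varphi_i\|_1<\infty$.
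\end{enumerate}
The covering is \emph{expanding} if $\|A_i^{-1}\|\to0$ as $i\to\infty$, i.e., as $i$ leaves every finite subset of $I$.
\end{definition}

We put $v_i=|\det A_i|$. For expanding coverings $v_i\to\infty$, and in particular $\inf_iv_i>0$. A positive weight $w$ on $I$ is \emph{moderate} if $w_i\le Cw_j$ whenever $Q_i$ meets $Q_j$. For such $w$ and $1\le r,q\le\infty$, the \emph{decomposition space} $\D(\Q,L^r,\ell^q_w)$ has the norm
\[
\big\|(w_i\|f_i\|_r)_{i\in I}\big\|_{\ell^q},\qquad f_i=\F^{-1}(\varphi_i\widehat f).
\]

\subsection{Coorbit spaces}

Let $G$ be a locally compact group with left Haar measure, and let $\pi$ be a strongly continuous irreducible unitary representation of $G$ on $L^2$. Projective representations are included by passing to a central extension by the circle $\T$. We write $W_\phi f(g)=\langle f,\pi(g)\phi\rangle$.

A \emph{weight} on $G$ is a continuous function $m>0$ with $m(ghk)\le\omega(g)m(h)\omega(k)$, where $\omega\ge1$ is continuous, submultiplicative and symmetric. As usual, we require that there is a vector $\psi_0\neq0$ with $\omega\, W_{\psi_0}\psi_0\in L^1(G)$. After smoothing $\psi_0$ with a function in $C_c(G)$, we may assume that $\omega\,W_{\psi_0}\psi_0$ is also bounded. The \emph{coorbit space} $\Co(L^p_m)$ has the norm $\|m\,W_{\psi_0}f\|_{L^p(G)}$, which up to equivalence does not depend on $\psi_0$. We use two standard facts.
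\begin{enumerate}[(F1)]
\item $W_{\psi_0}:L^2\to L^2(G)$ is a nonzero multiple of an isometry \cite{DM}. By uniform continuity and density, all matrix coefficients of $\pi$ therefore vanish at infinity.
\item For $1\le p<\infty$, the space $\Co(L^p_m)$ is isomorphic to a subspace of an $\ell^p$-space. This follows from the atomic decomposition in \cite{FG89}.
\end{enumerate}

\begin{lemma}\label{lem:dual}
Let $1\le p,q,r\le\infty$. If $\Co(L^p_m)$ coincides with $\D(\Q,L^r,\ell^q_w)$, then $\Co(L^{p'}_{1/m})$ coincides with $\D(\Q,L^{r'},\ell^{q'}_{1/w})$.
\end{lemma}

\begin{proof}
For either of the first two norms, consider $\sup\{|\langle f,h\rangle|:h\in L^2,\ \|h\|\le1\}$. It suffices to see that this is equivalent to the corresponding norm of $f$ with conjugate exponents and reciprocal weight. The upper bounds follow from H\"older's inequality.

For the lower bound in the coorbit case, take $h=\pi(\eta)\psi_0$ with $\eta\in C_c(G)$. Schur's test for the symmetric kernel $(\omega|W_{\psi_0}\psi_0|)(g^{-1}g')$ gives $\|h\|\le C\|m\eta\|_p$. In the decomposition space case, take finite sums $h=\sum_i\F^{-1}(\overline{\varphi_i}\,\widehat{h^{(i)}})$ with $h^{(i)}\in C_c(\R^d)$. These satisfy $\|h\|\le C\|(w_i\|h^{(i)}\|_r)\|_{\ell^q}$.
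\end{proof}

\subsection{Coverings of coorbit type}

\begin{definition}\label{def:type}
We say that $\pi$ \emph{contains the translations} if $T_x\in\T\,\pi(G)$ for all $x\in\R^d$. A covering $\Q$ is \emph{of coorbit type} if there are such a representation $\pi$, a weight $m$ and an exponent $1\le p<2$ for which both $\Co(L^p_m)$ and $\Co(L^{p'}_m)$ coincide with decomposition spaces over $\Q$.
\end{definition}

This asks for much less than an identification of two scales of spaces. Any scale of weighted Lebesgue or mixed Lebesgue coorbit spaces contains pairs as in the definition. For $m=1$, Lemma \ref{lem:dual} shows that one coincidence, for a single exponent different from $2$, is enough.

\begin{lemma}\label{lem:H}
In the situation of Definition \ref{def:type}, there is a moderate weight $w$ such that
\begin{align}
&\sup_{g\in G}\|\pi(g)\psi_0\|_{\D(\Q,L^p,\ell^p_w)}<\infty,\label{H1}\\
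&\|W_{\psi_0}f\|_{L^p(G)}\le Cw_i\|f\|_p\quad\text{whenever }\widehat f\in C_c^\infty(Q_i).\label{H2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dual}, both $\Co(L^p_m)$ and $\Co(L^p_{1/m})$ coincide with decomposition spaces. Let $\D(\Q,L^r,\ell^q_u)$ be one of them. Normalized functions whose Fourier transforms lie in $C_c^\infty(Q_i)$, for cells $Q_i$ without common neighbors, are equivalent to the unit vectors of $\ell^q$. On functions with spectrum in a fixed compact set, the norm is equivalent to the $L^r$-norm. Hence the translates of one band-limited Schwartz function along a sufficiently sparse lattice are equivalent to the unit vectors of $\ell^r$. Now $\ell^p$ contains neither $c_0$ nor any $\ell^s$ with $s\ne p$ \cite[Chapter 2]{AK}, and thus (F2) yields $r=q=p$.

Let $u,\tilde u$ be the weights of the two decomposition spaces, and put $w=(u\tilde u)^{1/2}$. The norm of $\pi(g)\psi_0$ in $\Co(L^p_{m^{\pm1}})$ is at most $Cm(g)^{\pm1}$, so the Cauchy--Schwarz inequality gives \eqref{H1}. For $f$ as in \eqref{H2}, the same inequality gives
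\[
\|W_{\psi_0}f\|_p^2\le\|mW_{\psi_0}f\|_p\,\|m^{-1}W_{\psi_0}f\|_p\le Cu_i\tilde u_i\|f\|_p^2.\qedhere
\]
\end{proof}

\section{Frequency localization of coherent states}

Throughout Sections 3 to 5, $\Q$ is an expanding covering of coorbit type, and $\pi,\psi_0,p,w$ are as in Lemma \ref{lem:H}. The weight $m$ will not appear again.

By (F1), the homomorphism $(\zeta,g)\mapsto\zeta\pi(g)$ on $\T\times G$ has compact kernel. It identifies the quotient with a closed subgroup of the unitary group of $L^2$, endowed with the strong topology. Passing to this subgroup preserves (F1), \eqref{H1}, \eqref{H2} and the integrability of $W_{\psi_0}\psi_0$. We may therefore assume that $G$ \emph{is} a closed, locally compact group of unitary operators. In particular it is second countable, and it contains the closed subgroups
\[
T=\{T_x:x\in\R^d\},\qquad \widetilde T=\T\,T.
\]
We work with the $G$-invariant space $\B=\{\pi(\eta)\psi_0:\eta\in C_c(G)\}$.

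\begin{lemma}\label{lem:sub}
Let $\phi=\pi(\eta)\psi_0$, with $\eta$ supported in the compact set $K$. Let $S<G$ be closed, with left Haar measure $\lambda$, and let $1\le r<\infty$. Then for all $f\in L^2$,
\[
\int_S|W_\phi f|^r\,d\lambda\le\|\eta\|_\infty^r\,|K|^{r-1}\,\lambda(S\cap KK^{-1})\int_G|W_{\psi_0}f|^r.
\]
\end{lemma}

\begin{proof}
H\"older's inequality gives $|W_\phi f(s)|^r\le\|\eta\|_\infty^r|K|^{r-1}\int_{sK}|W_{\psi_0}f|^r$. Integrate over $S$, and note that $\lambda(S\cap gK^{-1})\le\lambda(S\cap KK^{-1})$ by left invariance.
\end{proof}

Fix a unit vector $\psi\in\B$. Then \eqref{H1} holds for $\psi$ by Minkowski's inequality, and \eqref{H2} holds for $\psi$ by the lemma with $S=G$. By the same lemma and Schur's lemma, $W_\psi$ is a nonzero multiple of an isometry. Consequently,
\begin{equation}\label{eq:rev}
\|f\|_2^2\le C(w_i\|f\|_p)^p\,\|W_\psi f\|_\infty^{2-p}\quad\text{whenever }\widehat f\in C_c^\infty(Q_i).
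\end{equation}
For $f\in L^2$, let $\mu_f$ be the measure $|\widehat f(\xi)|^2d\xi$. Its Fourier transform is $x\mapsto\langle T_xf,f\rangle$. We put $\delta=1/p-1/2>0$.

\begin{definition}
A sequence $(g_n)$ in $G$ \emph{escapes} if, for every compact $K\subset G$, only finitely many of its terms lie in $TK$.
\end{definition}

\begin{lemma}\label{lem:escape}
There are constants $c,C>0$ such that the following hold.
\begin{enumerate}[(a)]
\item For all $g\in G$ and measurable $E\subset\R^d$, one has $\mu_{g\psi}(E)\le C\sup_i(|E\cap Q_i|/v_i)^{2\delta}$.
\item For every $g\in G$ there is $i\in I$ with $\mu_{g\psi}(Q_i)\ge c$.
\item Suppose that $(g_n)$ escapes. Let $E_n$ be sets of bounded measure, or slabs $\{\xi:|e_n\cdot\xi-t_n|\le R\}$ with $|e_n|=1$ and $R$ fixed. Then $\mu_{g_n\psi}(E_n)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:rev} to $\widehat f=\rho(A_i^{-1}(\cdot-b_i))$, with fixed nonzero $\rho\in C_c^\infty(\varepsilon_0B)$. Since $\|W_\psi f\|_\infty\le\|f\|_2$, we find $v_i^\delta\le Cw_i$. From now on let $f=g\psi$, and put $a_i=v_i^\delta\|f_i\|_p$. By \eqref{H1}, the sums $\sum_ia_i^p$, and hence also $\sum_ia_i^2$, are bounded uniformly in $g$. Bounded overlap gives
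\begin{equation}\label{eq:overlap}
\mu_f(E)\le C\sum_i\|1_E\widehat{f_i}\|_2^2.
\end{equation}
By the inequalities of H\"older and Hausdorff--Young, $\|1_E\widehat{f_i}\|_2\le|E\cap Q_i|^\delta\|f_i\|_p$. This proves (a).

Define $\theta_i$ by $\widehat{\theta_i}=v_i^{-1/2}\overline{\varphi_i}$. These functions are bounded in $L^2$, and $\langle f,T_x\theta_i\rangle=v_i^{-1/2}f_i(x)$. Therefore
\begin{equation}\label{eq:interp}
\|f_i\|_2^2\le\|f_i\|_p^p\|f_i\|_\infty^{2-p}=a_i^p\sup_x|\langle f,T_x\theta_i\rangle|^{2-p}\le Ca_i^p\,\mu_f(Q_i)^{1-p/2}.
\end{equation}
Summing over $i$ and using \eqref{eq:overlap} with $E=\R^d$ proves (b).

If $(g_n)$ escapes, then (F1) gives $\sup_x|\langle T_{-x}g_n\psi,\theta_i\rangle|\to0$ for each $i$. By \eqref{eq:interp} and \eqref{eq:overlap}, $\mu_{g_n\psi}(Q_j)\to0$ for each $j$. For the sets in (c), the ratio $|E_n\cap Q_i|/v_i$ is at most $C/v_i$ or $CR\|A_i^{-1}\|$, respectively. Given $\varepsilon>0$, it is thus at most $\varepsilon$ for all $n$ and all $i$ outside a finite set $I_0$. Applying (a) to $E_n\setminus\bigcup_{j\in I_0}Q_j$, we get $\limsup_n\mu_{g_n\psi}(E_n)\le C\varepsilon^{2\delta}$.
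\end{proof}

\section{The position of the translations in $G$}

\subsection{The normalizer}

Let $N$ be the normalizer of $\widetilde T$ in $G$. For $n\in N$ there are an invertible matrix $L_n$ and a vector $c_n$ with
\[
n^{-1}T_xn=e^{-2\pi ix\cdot c_n}\,T_{L_n^Tx}\qquad(x\in\R^d).
\]
Put $\gamma_n(\xi)=L_n\xi+c_n$. Comparing Fourier transforms shows $\mu_{nf}=(\gamma_n)_*\mu_f$. The map $\gamma$ is a continuous homomorphism into the affine group, and its kernel is the centralizer $Z$ of $T$.

\begin{lemma}\label{lem:N}
There is a compact set $K\subset N$ with $N=TK$. In particular, $\gamma(N)$ and $Z/T$ are compact.
\end{lemma}

\begin{proof}
Otherwise $N$ contains an escaping sequence $(n_k)$. Fix a ball $B_0$ with $\mu_\psi(B_0)>0$. The ellipsoid $\gamma_{n_k}(B_0)$ has $\mu_{n_k\psi}$-measure $\mu_\psi(B_0)$, and it lies in a slab of width $C/\|L_{n_k}^{-1}\|$. Lemma \ref{lem:escape}(c) forces $\|L_{n_k}^{-1}\|\to0$. But then the Lebesgue measure of $\gamma_{n_k}^{-1}(B_0)$ tends to zero, while its $\mu_{n_k^{-1}\psi}$-measure equals $\mu_\psi(B_0)$. This contradicts Lemma \ref{lem:escape}(a).
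\end{proof}

\subsection{Continuity of multipliers and the Lie property}

For $p>1$, discontinuous Fourier multipliers can be bounded on decomposition spaces. The next lemma shows that $G$ does not produce any.

\begin{lemma}\label{lem:cont}
Every Fourier multiplier on $L^2$ that maps $\B$ into itself has a continuous symbol.
\end{lemma}

\begin{proof}
For $\phi'=\pi(\eta')\psi_0\in\B$ we have $\|W_{\psi_0}\phi'\|_1\le C\|\eta'\|_1$. By Lemma \ref{lem:sub} with $S=T$ and $r=1$, the function $x\mapsto\langle\phi',T_x\phi\rangle$ is integrable for all $\phi\in\B$. Hence $\widehat{\phi'}\,\overline{\widehat\phi}$ is continuous. The same estimate shows that $F_g=|\widehat{g\psi}|^2$ depends continuously on $g$ in the supremum norm. If $\sigma$ is the symbol in question, then all products $\sigma F_g$ are continuous. It therefore suffices to show that the functions $F_g$ have no common zero.

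We first claim that $\|F_{g_n}\|_\infty\to0$ if $(g_n)$ escapes. Let $U$ be an identity neighborhood on which $|W_\psi\psi|\ge1/2$. Let $S=g^{-1}Tg$, with the Haar measure $\lambda$ transported from $\R^d$, and let $K$ be associated to $\psi$ as in Lemma \ref{lem:sub}. Cover $KK^{-1}$ by finitely many left translates of a neighborhood $U_1$ with $U_1^{-1}U_1\subset U$. This gives $\lambda(S\cap KK^{-1})\le C\lambda(S\cap U)$, uniformly in $g$. By Lemma \ref{lem:sub} and Plancherel's theorem,
\[
\|F_g\|_\infty\le\int_S|W_\psi\psi|\,d\lambda\le C\lambda(S\cap U)\le C_1\int_S|W_\psi\psi|^2d\lambda=C_1\int F_g^2.
\]
Since $\int F_g=1$, the set $E_g=\{F_g\ge\|F_g\|_\infty/(2C_1)\}$ satisfies $\mu_{g\psi}(E_g)\ge1/(2C_1)$ and $|E_g|\le2C_1/\|F_g\|_\infty$. The claim now follows from Lemma \ref{lem:escape}(c).

Suppose that $\xi_0$ is a common zero. Fix $h\ne0$ with $\widehat h\in C_c^\infty(B)$, and let $h_k(x)=e^{2\pi ix\cdot\xi_0}h(x/k)$. For large $k$ the spectrum of $h_k$ lies in a fixed cell, and both $\|h_k\|_2^2$ and $\|h_k\|_p^p$ are constant multiples of $k^d$. By \eqref{eq:rev} there are $g_k$ with $|\langle h_k,g_k\psi\rangle|\ge c>0$. As $\|\widehat{h_k}\|_1$ is constant, there are $\xi_k\to\xi_0$ with $F_{g_k}(\xi_k)\ge c'>0$. By the claim, $(g_k)$ does not escape. Since $F_{T_xg}=F_g$, a subsequence of $(F_{g_k})$ converges uniformly to some $F_g$. Then $F_g(\xi_0)\ge c'$, a contradiction.
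\end{proof}

\begin{corollary}\label{cor:Lie}
$G$ is a Lie group, and $Z=\widetilde T$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cont}, an orthogonal projection that commutes with $T$ and preserves $\B$ is either zero or the identity.

The Gleason--Yamabe theorem \cite{MZ} provides an open subgroup $G_1$ and a compact normal subgroup $K$ of $G_1$, contained in $\{g:\|g\psi-\psi\|<1\}$, such that $G_1/K$ is a Lie group. As $T$ is connected, it lies in $G_1$. Hence the projection $\int_Kk\,dk$ commutes with $T$. It preserves $\B$ and does not annihilate $\psi$. It is therefore the identity, and $K$ is trivial.

The group $Z$ consists of Fourier multipliers and is thus abelian. Its closed vector subgroup $T$ is a direct factor, so $Z=T\times K_1$, with $K_1$ compact by Lemma \ref{lem:N}. The isotypic projections of $K_1$ commute with $T$ and preserve $\B$. Hence $K_1$ consists of scalars.
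\end{proof}

\section{Roots of the translation subgroup}

Let $\fg$, $\fn$, $\ft\cong\R^d$ and $\fa=\ft\oplus i\R$ be the Lie algebras of $G$, $N$, $T$ and $\widetilde T$. By Corollary \ref{cor:Lie}, $\fa$ is the centralizer of $\ft$. The commuting operators $\ad X$, $X\in\ft$, decompose $\fg_\C$ into joint generalized eigenspaces. We call the nonzero joint eigenvalues $\chi:\ft\to\C$ \emph{roots}, and extend them by zero on $i\R$. The generalized null space in $\fg$ is denoted by $\fg_0$.

\begin{lemma}\label{lem:g0}
One has $\fg_0=\fn$, and there is at least one root.
\end{lemma}

\begin{proof}
The compact affine group $\gamma(N)$ fixes a point $\xi_0$. Let $\ft'\subset\fa$ be the Lie algebra of $\{e^{2\pi ix\cdot\xi_0}T_x:x\in\R^d\}$. Then $\Ad(N)$ preserves $\ft'$, as well as a scalar product on it.

Clearly $\fn\subset\fg_0$. If the inclusion is strict, there is $Y\in\fg_0\setminus\fn$ with $[\ft',Y]\subset\fn$. The trilinear form $\langle[[X,Y],X'],X''\rangle$ on $\ft'$ is symmetric in $X,X'$ and skew in $X',X''$, so it vanishes. Thus $[\ft',Y]$ centralizes $\ft'$, and so lies in $\fa$. This means $Y\in\fn$, a contradiction.

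If there is no root, then $\fg=\fn$. An $\ad$-nilpotent element acts on $\ft'$ by a nilpotent skew map, hence trivially. So $\fa$ is precisely the set of $\ad$-nilpotent elements, and is invariant under $\Ad(G)$. Therefore $G=N$. But then the functions with spectrum in a $\gamma(N)$-invariant ellipsoid form a proper invariant subspace, contrary to irreducibility.
\end{proof}

Given a root $\chi$, choose a joint eigenvector in $\fg_\C$, real if $\chi$ is real. Let $V\subset\fg$ be the span of its real and imaginary parts, and let $\fs$ be the subalgebra generated by $V$. Note that $\fs$ is $\ft$-invariant and commutes with $\ker\chi$.

If $\chi$ is purely imaginary, we can list the possibilities. Then $V$ has a basis $Y_1,Y_2$, and $H=[Y_1,Y_2]$ commutes with $\ft$. So $H\in\fa$ and $\fs=V+\R H$. If $\chi(H)=0$, then $\fs$ is abelian or a Heisenberg algebra. Otherwise $\fs$ is simple. It cannot be $\mathfrak{su}(2)$, since $\exp(\R H)$ would then be a circle in $\widetilde T$, forcing $H\in i\R$. Hence $\fs\cong\mathfrak{sl}(2,\R)$ in this case.

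The next proof plays a polynomial orbit against a boundedness statement. This is a familiar device; for shearlet coorbit spaces it appears in \cite[Section 4]{FuRT}.

\begin{lemma}\label{lem:inj}
For every root $\chi$ there are $Y\in\fs$ and $X\in\ft$ such that $t\mapsto\Ad(\exp(-tY))X$ is a nonconstant polynomial. Moreover, $\chi:\ft\to\C$ is injective.
\end{lemma}

\begin{proof}
If $\re\chi\ne0$, take any nonzero $Y\in V$. Then $\ad Y$ shifts the real parts of the joint eigenvalues by $\re\chi$, so it is nilpotent. If $\re\chi=0$ and $\fs$ is nilpotent, again take any nonzero $Y\in V$; then $(\ad Y)^3\ft=0$. If $\fs\cong\mathfrak{sl}(2,\R)$, take a nonzero nilpotent $Y\in\fs$. In each case $[Y,\ft]\ne0$, which gives the first assertion.

Put $g_n=\exp(nY)$. The map $g\mapsto\Ad(g^{-1})X$ is bounded on $TK$ for each compact $K$, so $(g_n)$ escapes. If $0\ne x\in\ft\cap\ker\chi$, then $g_n$ commutes with all $T_{sx}$, $s\in\R$. The distribution of $x\cdot\xi$ under $\mu_{g_n\psi}$ is then independent of $n$. This contradicts Lemma \ref{lem:escape}(c) for slabs.
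\end{proof}

This already excludes $d\ge3$. For the plane we need two more observations.

\begin{lemma}\label{lem:dim}
If $\fu\subset\fg$ is a $\ft$-invariant abelian subalgebra with $\fu\cap\fg_0=0$, then $\dim\fu\le d$.
\end{lemma}

\begin{proof}
For $u\in\fu$ and $X\in\ft$ we have $\Ad((T_x\exp u)^{-1})X=X+[X,u]$, and $u\mapsto[\,\cdot\,,u]|_{\ft}$ is injective. Hence $(x,u)\mapsto T_x\exp u$ is proper and injective. Its image is a closed subgroup with left Haar measure $dx\,du$. Let $\phi=\pi(\eta)\psi_0$ be a unit vector with $\eta\in C_c^\infty(G)$. Apply Lemma \ref{lem:sub} with $r=2$ and $\widehat f=1_{RB}$. Using Plancherel's theorem in $x$, we get
\[
\int_{\fu}\mu_{\exp(u)\phi}(RB)\,du\le CR^d.
\]
On the other hand, $\phi$ is a smooth vector, so for unit vectors $X\in\ft$,
\[
\int|2\pi X\cdot\xi|^2\,d\mu_{\exp(u)\phi}(\xi)=\|d\pi(X+[X,u])\phi\|_2^2\le C(1+|u|)^2.
\]
By Chebyshev's inequality, $\mu_{\exp(u)\phi}(RB)\ge1/2$ for large $R$ and $|u|\le cR$. Thus $R^{\dim\fu}\le CR^d$.
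\end{proof}

\begin{lemma}\label{lem:central}
If $x\neq0$, then $\Ad(T_x)$ is not the identity.
\end{lemma}

\begin{proof}
Suppose that $z=T_x$ has $\Ad(z)=1$. Then $z$ commutes with the open subgroup $G^0$, and right translation by $z$ is unitary on $L^2(G)$. The operators $W_{z^k\psi}$ therefore all have the same norm. By Schur's lemma, the $W_{z^l\psi}^*W_{z^k\psi}$ are uniformly bounded scalars. Hence the functions $\Phi_k=W_{z^k\psi}(z^k\psi)$ satisfy
\[
|\langle\Phi_k,\Phi_l\rangle|\le C|\langle T_{(k-l)x}\psi,\psi\rangle|\longrightarrow0\qquad(|k-l|\to\infty).
\]
It follows that $n^{-1}\sum_{k=1}^n\Phi_k\to0$ in $L^2(G)$. This is absurd, since every $\Phi_k$ agrees with $W_\psi\psi$ on $G^0$.
\end{proof}

We are now ready for the main result.

\begin{theorem}\label{thm:main}
Let $\Q$ be an expanding covering of $\R^d$ of coorbit type. Then $d=1$, and
\[
\limsup_{i\to\infty}\frac{\diam Q_i}{1+\dist(0,Q_i)}>0.
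\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:g0} and \ref{lem:inj}, there is an injective real linear map $\ft\to\C$. So $d\le2$.

\underline{The case $d=2$ does not occur.} Every root is now bijective, hence neither real nor purely imaginary. Choose $X_1\in\ft$ with $\re\chi(X_1)\ne0$ for all roots. Write $\fg=\fg_-\oplus\fg_0\oplus\fg_+$ according to the sign of $\re\chi(X_1)$. The subalgebras $\fg_\pm$ are nilpotent, and their irreducible subquotients as $\ft$-modules are planes. The exterior square of such a plane has a nonzero real eigenvalue, which does not occur in $\fg$.

Suppose that $\dim\fg_+>2$. Take an invariant plane $V$ in the center of $\fg_+$, and an invariant four-dimensional space $\fu$ with $V\subset\fu\subset\fg_+$. The bracket on $\fu$ factors through $\Lambda^2(\fu/V)$, so it vanishes. This contradicts Lemma \ref{lem:dim}. The same argument applies to $\fg_-$. Thus each of $\fg_\pm$ is zero or an abelian plane.

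We may assume that $\fg_+\ne0$, with roots $\chi,\overline\chi$. If $\fg_-\neq0$, then $[\fg_+,\fg_-]\ne0$ by Lemma \ref{lem:dim}. Hence $\chi+\chi'$ is zero or a root, for one of the two roots $\chi'$ of $\fg_-$. Its real part at $X_1$ lies strictly between those of $\chi'$ and $\chi$, so it is not a root, and $\chi'=-\chi$. In any case, $\ft$ acts semisimply on $\fg_-\oplus\fg_+$, with eigenvalues among $\pm\chi,\pm\overline\chi$.

The connected group $N^0$ permutes the roots, so it fixes $\chi$. Since $\chi$ is injective, $L_n=1$ for $n\in N^0$. As $\gamma(N)$ is compact, $N^0\subset Z$, and Lemma \ref{lem:g0} gives $\fg_0=\fa$. Now choose $x$ with $\chi(x)=2\pi i$. Then $\Ad(T_x)=1$, contradicting Lemma \ref{lem:central}.

\underline{The case $d=1$.} Let $X\in\ft$ generate $(T_x)$, and choose a root $\chi$ with $|\re\chi(X)|$ maximal. If $\re\chi\ne0$, then $2\re\chi$ is not a root, and $\fs=V$ is abelian. By the list preceding Lemma \ref{lem:inj}, $\fs$ is therefore abelian, or isomorphic to $\mathfrak{sl}(2,\R)$, or a Heisenberg algebra. In the last case $\chi$ is purely imaginary, and the center of $\fs$ is $\fa\cap\ker\chi=i\R$.

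We first exclude the Heisenberg case. By the Stone--von Neumann theorem, $L^2$ is a tensor product of the Schr\"odinger representation with a multiplicity space. The group $T$ rotates $V$, and rotations are implemented by the number operator $\mathcal N$, whose spectrum is $\{0,1,2,\dots\}$; see \cite{Fo}. Thus $T_x=e^{-2\pi i\lambda x\mathcal N}\otimes U_x$, for some $\lambda\ne0$ and some unitary group $(U_x)$. The $k$-th eigenspace of $\mathcal N\otimes1$ is translation invariant, so it consists of all functions with spectrum in a set $E_k$ of positive measure. Translations act on it as $e^{-2\pi ik\lambda x}U_x$, whence $E_k=E_0+k\lambda$. The sets $E_k$, $k\ge0$, partition $\R$. All of this holds up to null sets. But then $\R=\R+\lambda=\bigcup_{k\ge1}E_k$ misses $E_0$, a contradiction.

In the two remaining cases, let $Y$ be as in the proof of Lemma \ref{lem:inj}, put $g_t=\exp(tY)$, and write
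\[
\Ad(g_t^{-1})X=t^kW+O(t^{k-1}),\qquad k\ge1,\quad 0\ne W\in\fs.
\]
If $\fs$ is abelian, then $W\in V$. If $\fs\cong\mathfrak{sl}(2,\R)$, then $W$ commutes with $Y$, so it is a multiple of $Y$. Either way, $s\mapsto\Ad(\exp sW)X$ is unbounded. By (F1), the group $\exp(\R W)$ has no eigenvector. Its spectral measure $\nu$ at $\psi$ is thus a probability measure without atoms. For each $s\in\R$, as $t\to\infty$,
\[
\langle T_{s/t^k}\,g_t\psi,g_t\psi\rangle=\big\langle\exp\big(st^{-k}\Ad(g_t^{-1})X\big)\psi,\psi\big\rangle\longrightarrow\langle\exp(sW)\psi,\psi\rangle.
\]
By L\'evy's continuity theorem, the distribution of $\xi/t^k$ under $\mu_{g_t\psi}$ converges weakly to $\nu$. Since $\nu$ has no atoms, the distribution functions converge uniformly.

Let $c$ be the constant from Lemma \ref{lem:escape}(b). There are $\varepsilon,R>0$ such that, for large $t$, every interval of length $\varepsilon t^k$ has $\mu_{g_t\psi}$-measure less than $c$, and so does the complement of $[-Rt^k,Rt^k]$. The cell provided by Lemma \ref{lem:escape}(b) then satisfies $\diam Q_i\ge\varepsilon t^k$ and $\dist(0,Q_i)\le Rt^k$. Letting $t\to\infty$ completes the proof.
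\end{proof}

\section{The classical scales: Examples}

\subsection*{Curvelet, shearlet and wave packet spaces}

The curvelet covering \cite{BN07} and the cone-adapted shearlet covering \cite{LMN} consist, at each scale $j\ge0$, of finitely many cells of length $2^j$ and width $2^{j/2}$. The wave packet coverings \cite{ByVo} have cells of length $2^{\alpha j}$ and width $2^{\beta j}$, and are expanding for $0<\beta\le\alpha\le1$. The covering defining the inhomogeneous Besov spaces of an expansive matrix is expanding as well. Theorem \ref{thm:main} therefore yields:

\begin{corollary}
Let $d\ge2$. Then the curvelet covering, the cone-adapted shearlet covering, the wave packet coverings with $\beta>0$, and the inhomogeneous isotropic and anisotropic Besov coverings are not of coorbit type.
\end{corollary}

The coverings induced by shearlet \emph{groups} are of coorbit type \cite{FuVo}. They cover only an open dense subset of $\R^d$ and contain arbitrarily thin cells, so the theorem does not apply to them.

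\subsection*{Inhomogeneous Besov spaces on the line}

The exception left by Theorem \ref{thm:main} does occur. The following example combines the coorbit description of Bergman spaces \cite{FG88} with the classical description of Besov spaces by Poisson integrals.

\begin{lemma}\label{lem:besov}
The $ax+b$-group has an irreducible integrable representation on $L^2(\R)$ that contains the translations and satisfies $\Co(L^p)=B^{1/p-1/2}_{p,p}(\R)$ for $1\le p\le2$.
\end{lemma}

\begin{proof}
Consider the holomorphic functions $F$ on the upper half plane with $\int|F(b+ia)|^2a\,db\,da<\infty$. The group acts on them unitarily and irreducibly, by $F\mapsto a^{-3/2}F((\cdot-b)/a)$. Let $\psi$ be the reproducing kernel at $i$, a multiple of $(\cdot+i)^{-3}$. Then $W_\psi F(b,a)=a^{3/2}F(b+ia)$, and $W_\psi\psi$ is integrable for the Haar measure $a^{-2}db\,da$.

On the strip $|y|<\pi/2$, put $\Phi(z)=e^{3z/2}F(ie^z)$ and $\Phi_y=\Phi(\cdot+iy)$. Dilations of $F$ become real translations of $\Phi$, and with $\tau=3/2-1/p>0$,
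\begin{equation}\label{eq:strip}
\|W_\psi F\|_p^p=\int_{-\pi/2}^{\pi/2}\|\Phi_y\|_p^p\,(\cos y)^{\tau p-1}\,dy.
\end{equation}
Define $\kappa>0$ by
\[
\kappa(\xi)^{-2}=\int_{-\pi/2}^{\pi/2}e^{-4\pi y\xi}\cos y\,dy=\frac{2\cosh(2\pi^2\xi)}{1+16\pi^2\xi^2}.
\]
By the Paley--Wiener theorem, the formula $\widehat{\Phi_y}(\xi)=\kappa(\xi)e^{-2\pi y\xi}\widehat f(\xi)$ defines a unitary map $F\mapsto f$ onto $L^2(\R)$. The transported representation contains the translations.

Use the dyadic covering $Q_0=(-2,2)$, $Q_{\pm j}=\pm(2^{j-1},2^{j+1})$ for $j\ge1$. On $\pm\xi\ge1$, the multiplier above equals $\sigma(|\xi|)e^{-2\pi t_\pm|\xi|}$, where $t_\pm=\pi/2\pm y$, and $\sigma$, $1/\sigma$ are symbols of order $1$ and $-1$. On $Q_0$ it is smooth and positive, uniformly in $y$. Put $t=\min(t_+,t_-)\asymp\cos y$. Rescaling each cell gives
\[
\|\Phi_y\|_p\le C\sum_{j\in\mathbb Z}2^{|j|}e^{-c2^{|j|}t}\|f_j\|_p,
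\]
as well as $2^j\|f_{\pm j}\|_p\le C\|\Phi_y\|_p$ whenever $j\ge0$ and $2^{-j-1}\le t_\pm\le2^{-j}$. By the second estimate, \eqref{eq:strip} is bounded below by a multiple of $\sum_j(2^{(1-\tau)|j|}\|f_j\|_p)^p$. The first estimate and Schur's test for the kernel $(2^{|j|}t)^\tau e^{-c2^{|j|}t}$, with the measure $dt/t$, give the matching upper bound. Finally, $1-\tau=1/p-1/2$.
\end{proof}

\subsection*{The $\alpha$-modulation spaces}

For $0\le\alpha\le1$, the spaces $M^{r,q}_{s,\alpha}(\R^d)$ are the decomposition spaces, with weight $(1+|\xi|)^s$, over a covering whose cell at $\xi$ has inradius and diameter comparable to $(1+|\xi|)^\alpha$. We call it the $\alpha$-covering; for $\alpha=1$ it is the dyadic covering.

\begin{corollary}\label{cor:alpha}
The $\alpha$-covering of $\R^d$ is of coorbit type if and only if $\alpha=0$ or $\alpha=d=1$. In all other cases, and for every integrable representation containing the translations, no space $\Co(L^p)$ with $p\ne2$ is an $\alpha$-modulation space, and there is no weight $m$ for which all $\Co(L^p_m)$, $1<p<\infty$, are $\alpha$-modulation spaces.
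\end{corollary}

\begin{proof}
For $\alpha=0$, use the Schr\"odinger representation of the reduced Heisenberg group \cite{FG88}. For $\alpha=d=1$, use Lemmas \ref{lem:besov} and \ref{lem:dual}. For $\alpha>0$ the covering is expanding, and for $\alpha<1$ the quotient in Theorem \ref{thm:main} tends to zero. The last assertions follow from Definition \ref{def:type} and Lemma \ref{lem:dual}.
\end{proof}

\begin{remark}\label{rem:scope}
The hypothesis on translations cannot be dropped. Let $0<\alpha<1$, $1<p<2$ and $s=\alpha(1/p-1/2)$. There are orthonormal bases of $L^2(\R)$ that identify $M^{p,p}_{s,\alpha}(\R)$ and $M^{p,p}_{0,0}(\R)$ with $\ell^p$, namely brushlet bases \cite{BN06} and Wilson bases \cite{FGW}. Conjugating the Schr\"odinger representation by a unitary that maps one basis to the other makes $M^{p,p}_{s,\alpha}(\R)$ a coorbit space, in a way unrelated to the geometry of $\R$.

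Our results concern the Lebesgue scales $\Co(L^p_m)$. They do not exclude isolated coincidences with coorbit spaces of other solid spaces. Such coincidences exist: the norm of $M^{2,q}_{s,\alpha}$ depends only on $|\widehat f|$, and can be expressed through the short-time Fourier transform.
\end{remark}

\end{document}
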